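\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\U{{\rm U}}
\def\d{{\rm d}}
\def\pd{\partial}
\def\la{\lambda}
\def\La{\Lambda}
\def\ep{\epsilon}
\def\w{\wedge}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\osc{\mathop{\rm osc}\nolimits}
\begin{document}
\title{A short construction of Joyce's\\ special Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce constructed $\U(1)$-invariant special Lagrangian fibrations of open
sets in $\C^3$ and $\C^3/\Z$ whose discriminants are ribbons of codimension
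one. His proof depends on three long papers about a degenerate elliptic
equation in the plane.

We give a short proof which uses none of their results. The degeneracy is
handled by an elementary H\"older estimate, and the fibres are separated by
a sliding argument. We also recover the discriminants, and the types and
multiplicities of the singular points.
\end{abstract}

\section{Introduction}\label{s1}

Strominger, Yau and Zaslow \cite{SYZ} proposed that mirror Calabi--Yau
3-folds carry dual fibrations by special Lagrangian (SL) tori, with some
singular fibres. Joyce \cite{J} argued that such fibrations are generically
not smooth, and that their singular fibres occur in codimension one. His
evidence, and the main rigorous result of \cite{J}, is a construction of
local models. Their fibres have the form
\begin{equation}\label{N}
\begin{split}
N=\bigl\{z\in\C^3:\ &|z_1|^2-|z_2|^2=2a,\quad z_1z_2=v(x,y)+iy,\\
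&z_3=x+iu(x,y)+ic,\quad (x,y)\in S^\circ\bigr\},
\end{split}
\end{equation}
where $S$ is a disc or a strip, $a,c\in\R$, and $v=f_x$, $u=f_y$ for a
solution $f$ of
\begin{equation}\label{f}
f_{xx}+\la f_{yy}=0,\qquad \la=2(v^2+y^2+a^2)^{1/2}.
\end{equation}
The boundary data for $f$ depend on a third parameter $b$. The following
statement collects Theorems 6.5 and 7.9 and Corollaries 6.6 and 7.14 of
\cite{J}. The terms in it are explained in Definitions \ref{dfib},
\ref{dsol} and \ref{dfam}.

\begin{main}[Joyce]
{\rm(a)} Every admissible family of boundary data determines unique
solutions $f_{a,b}$ of \eqref{f}. The resulting sets $N_{a,b,c}$ are the
fibres of an SL fibration $F:V\to\R^3$, where
$V=\{z:(\Re z_3,\Im z_1z_2)\in S^\circ\}$, taken modulo translation by the
period if $S$ is a strip.

{\rm(b)} For the disc with $f|_{\pd S}=b\cos\theta-\cos3\theta$, the
discriminant is a ribbon $\{0\}\times[\alpha_0,\alpha_1)\times\R$, with
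$\alpha_0<\alpha_1$.

{\rm(c)} For the strip with $v|_{\pd S}=b+t\cos x$, the fibrations $F^t$
depend continuously on $t\in[0,1]$. The map $F^0$ is smooth, with
discriminant a line. For $t>0$ the map $F^t$ is not smooth, and its
discriminant is a ribbon $\{0\}\times[\alpha_0(t),\alpha_1(t)]\times\R$,
with $\alpha_0(t)<\alpha_1(t)$.
\end{main}

Equation \eqref{f} degenerates where $a=y=v=0$, and this causes two
difficulties. The first is to show that $u,v$ remain continuous as $a\to0$.
Building on \cite{J1}, Joyce does this in \cite{J2} by constructing and
estimating two families of model solutions, deducing pointwise derivative
bounds by counting intersections with them, and applying an anisotropic
Sobolev embedding. We use one energy inequality on a sequence of ellipses to
estimate $v$, and then read off the continuity of $u$ from second
differences of $f$.

The second difficulty is to show that two fibres cannot meet at a singular
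point. In \cite{J3} this comes from a theory of intersection multiplicities
for singular solutions, which requires a separate study of solutions
singular along an interval, and a theorem of Bryant \cite{Br}. We observe
that if two fibres met, translation in $x$ would force two intermediate
solutions $v$ to agree along an interval. An ordinary differential
inequality rules this out.

The reduction to \eqref{f}, the boundary data and the plan of letting
$a\to0$ are all Joyce's. Beard \cite{Be} has extended the nonsingular theory
to higher dimensions, but we know of no other treatment of the singular
case. The devices we use are familiar elsewhere. Lebesgue's oscillation
lemma \cite{Le} was applied to derivatives of solutions of degenerate planar
equations by Lindqvist and Ricciotti \cite{LR,Ri}. Adapting the ellipses to
the solution is DiBenedetto's intrinsic scaling \cite{Di}. The use of second
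differences is classical \cite{Zy}, and sliding is a method of Berestycki
and Nirenberg \cite{BN}.

Section \ref{s2} derives the equations and lists the textbook results we
need. The H\"older estimate is proved in \S\ref{s3}, and the Dirichlet
problems are solved in \S\ref{s4}. Part (a) of the Main Theorem is completed
in \S\ref{s5}. Parts (b) and (c) are proved in \S\ref{s6}, which ends with a
comparison of our statements with those of \cite{J}.

\section{$\U(1)$-invariant special Lagrangian geometry}\label{s2}

This section is background, and nothing in it is new.

\subsection{Reduction to the plane}

Let $\omega=\frac i2\sum\d z_j\w\d\bar z_j$ and
$\Omega=\d z_1\w\d z_2\w\d z_3$. A real 3-submanifold of $\C^3$ is
\emph{special Lagrangian} if $\omega$ and $\Im\Omega$ vanish on it. Then
$\Re\Omega$ orients it and is its volume form \cite{HL}.

\begin{definition}\label{dfib}
An \emph{SL fibration} of an open set $V$ in $\C^3$ or $\C^3/\Z$ is a
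continuous surjection $F:V\to\R^3$, each fibre of which is the support of a
special Lagrangian locally integral current without boundary in $V$. As in
\cite[\S\S6--7]{J}, we take the \emph{discriminant} to be the set of points
whose fibre has a singular point.
\end{definition}

Let $\U(1)$ act by $(e^{i\theta}z_1,e^{-i\theta}z_2,z_3)$, with fixed plane
$Z=\{z_1=z_2=0\}$. Define $\Pi:\C^3\to\R^5$ by $\Pi(z)=(a,x,y,u,v)$, where
\[
2a=|z_1|^2-|z_2|^2,\qquad v+iy=z_1z_2,\qquad x+iu=z_3.
\]
This map is proper and onto, its fibres are the orbits, and it is a
submersion off $Z$. Also $|z_1|^2+|z_2|^2=\la$, so $Z=\{\la=0\}$.

On a level set of $a$ we have $\d|z_1|^2=\d|z_2|^2=\frac12\d\la$. Hence
$\omega=\frac14\d\la\w\d\arg(v+iy)+\d x\w\d u$ there, wherever $z_1z_2\ne0$.
If $X$ generates the action, then $\iota_X\Omega=i\,\d(z_1z_2)\w\d z_3$.
Expanding, we find that on the level set, off $Z$,
\begin{equation}\label{forms}
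\begin{split}
\omega&=\la^{-1}\d v\w\d y+\d x\w\d u,\\
\iota_X\Omega&=\d x\w\d y+\d u\w\d v+i(\d v\w\d x+\d u\w\d y).
\end{split}
\end{equation}
So the set $N$ of \eqref{N} is a smooth SL 3-fold off $Z$ provided that,
where $\la>0$, the functions $u,v$ are smooth and satisfy
\begin{equation}\label{CR}
u_x=v_y,\qquad v_x=-\la u_y.
\end{equation}
The points of $N\cap Z$ are its \emph{singular points}. They occur only for
$a=0$, over the zeros of $v(x,0)$. By \eqref{forms} and \eqref{CR}, the part
of $N$ over a set $K$ has volume
\begin{equation}\label{vol}
2\pi\int_K(1+\la^{-1}v_x^2+v_y^2)\,\d x\,\d y.
\end{equation}

For $v=f_x$ and $u=f_y$, the system \eqref{CR} is equivalent to \eqref{f}.
It implies
\begin{equation}\label{uv}
(\la^{-1}v_x)_x+v_{yy}=0,\qquad u_{xx}+(\la u_y)_y=0.
\end{equation}
It also has the divergence form
\begin{equation}\label{A}
\pd_x\bigl[A(v,y)\bigr]+u_y=0,\qquad
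A(v,y)=\tfrac12\mathop{\rm arsinh}\bigl(v/\sqrt{y^2+a^2}\bigr),
\end{equation}
since $\pd A/\pd v=\la^{-1}$. If $|v|,|y|\le M$ then
$|A|\le\frac12\log(3M/|y|)$, whatever the value of $a$. Given a solution
$f$, we write $L=\pd_x^2+\la\pd_y^2$ for the linear operator with $\la$
computed from $f$.

\subsection{Two explicit fibrations}

The fibrations of \cite[Th.s 5.1, 5.3]{J}, whose fibres go back to Harvey
and Lawson \cite{HL}, need no analysis. We check them for completeness.

\begin{example}\label{explicit}
Put $\rho=\max(|z_1|,|z_2|)$ and $F_\pm(z)=(a,z_3\mp\bar z_1\bar z_2/\rho)$,
reading the quotient as $0$ on $Z$. These maps $\C^3\to\R\times\C$ are
continuous, and fail to be smooth exactly on $|z_1|=|z_2|$. The fibre
$F_+^{-1}(a,0)$ is the preimage under $\Pi$ of the surface
\[
v=\rho x,\qquad y=-\rho u,\qquad \rho^2=x^2+u^2+2|a|.
\]
So it is a smooth $S^1\times\R^2$ for $a\ne0$, and a cone on $T^2$ for
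$a=0$. From $\rho\,\d\rho=x\,\d x+u\,\d u$ we get
$\d v\w\d x+\d u\w\d y=0$ and
$\d v\w\d y=-(\rho^2+x^2+u^2)\,\d x\w\d u=-\la\,\d x\w\d u$. Thus the fibre
is SL by \eqref{forms}. The other fibres of $F_+$ are translates of these,
and $z_1\mapsto-z_1$ carries them to the fibres of $F_-$.
\end{example}

\subsection{Tools from analysis}

We use the following standard results. None concerns a degenerate equation.
\begin{itemize}
\item[(T1)] Consider a linear elliptic operator with smooth coefficients on
a connected open set. A nonnegative solution is positive or identically
zero. If there is no zeroth order term, a subsolution with an interior
maximum is constant. A solution which is positive on a disc in the domain,
and zero at a point of its boundary, has nonzero normal derivative there
(Hopf's lemma). See \cite[\S3.2]{GT}.
\item[(T2)] Bounded classical solutions of a uniformly elliptic linear
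equation with $C^{k,\alpha}$ coefficients satisfy interior $C^{k+2,\alpha}$
estimates \cite[Ch.~6]{GT}.
\item[(T3)] If $\kappa$ lies between two positive constants, the Dirichlet
problem for $(\kappa v_x)_x+v_{yy}=0$ on a smooth bounded domain, with $C^2$
data, has a unique $W^{1,2}$ solution. It lies between the extreme values of
the data, and satisfies a $C^{0,\alpha}$ estimate up to the boundary for
some $\alpha>0$. If $\kappa\in C^{0,\alpha}$ it satisfies a $C^{1,\alpha}$
estimate, and higher interior regularity of $\kappa$ passes to $\nabla v$.
These estimates are local \cite[Ch.~8, especially \S\S8.10--8.11]{GT}. They
also hold on a cylinder, which is an annulus in other coordinates.
\item[(T4)] An elliptic equation $\sum a^{ij}(x,y,\nabla f)f_{ij}=0$ with
smooth coefficients on a closed disc $S\subset\R^2$ has a solution in
$C^2(S)$ with given $C^3$ boundary values $\phi$, if these satisfy the
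\emph{bounded slope condition}: at each point of $\pd S$ there are affine
functions, of uniformly bounded slope, which touch $\phi$ there and lie
respectively above and below it on $\pd S$ \cite[Th.~11.5]{GT}.
\item[(T5)] A sequence of locally integral currents without boundary and
with locally bounded masses has a subsequence converging to another such
current (Federer--Fleming; see \cite[\S27]{Si}).
\end{itemize}

\section{A H\"older estimate independent of $a$}\label{s3}

Here is the estimate that lets us pass to $a=0$.

\begin{theorem}\label{holder}
Let $a\ne0$, and let $f$ be a smooth solution of \eqref{f} on an open set
$U$ on which $|a|,|y|,|u|,|v|\le M$, where $M\ge1$. Then on each compact
$K\subset U$ the functions $u,v$ are H\"older continuous, with a universal
exponent, and with a constant depending only on $M$ and the distance from
$K$ to $\pd U$.
\end{theorem}

We keep these hypotheses throughout the section. Let $v_0\in\R$, and let
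$\chi$ be Lipschitz with compact support in $U$. Multiply the first equation
of \eqref{uv} by $\chi^2(v-v_0)$, integrate by parts and use Cauchy--Schwarz.
This gives
\begin{equation}\label{energy}
\int\chi^2(\la^{-1}v_x^2+v_y^2)\le
4\int(v-v_0)^2(\la^{-1}\chi_x^2+\chi_y^2).
\end{equation}
Since $\la\ge2|v|$, a good choice of $v_0$ makes the factor $\la^{-1}$ on
the right harmless.

\begin{lemma}\label{decay}
There is a universal $\delta\in(0,\frac12)$ with the following property. Let
$p=(x_0,y_0)\in U$ and $0<h\le\sigma$, and put
\[
\La=\la(p)+4\sigma,\qquad E(r)=\{\La(x-x_0)^2+(y-y_0)^2\le r^2\}.
\]
If $E(h)\subset U$ and $\osc_{E(h)}v\le\sigma$, then
$\osc_{E(\delta h)}v\le\sigma/2$.
\end{lemma}

\begin{proof}
On $E(h)$ we have $|\la-\la(p)|\le2\sigma+2h\le4\sigma$, so
$\la\le\La\le\la+8\sigma$. Let $v_0$ be the point of the interval $v(E(h))$
nearest to $0$. Then $|v-v_0|\le\sigma$ and $|v-v_0|\le|v|\le\la/2$, whence
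\[
\La(v-v_0)^2/\la\le(1+8\sigma/\la)(v-v_0)^2\le5\sigma^2.
\]
For $\chi$ supported in $E(h)$, inequality \eqref{energy} therefore gives
\[
\int\chi^2(\La^{-1}v_x^2+v_y^2)\le20\sigma^2\int(\La^{-1}\chi_x^2+\chi_y^2).
\]
Change coordinates to $(\sqrt\La(x-x_0)/h,(y-y_0)/h)$. Then $E(rh)$ becomes
the disc $B_r$, and the inequality becomes
$\int\chi^2|\nabla v|^2\le20\sigma^2\int|\nabla\chi|^2$. The radial function
$\chi=\min(1,2-2r)_+$ yields $\int_{B_{1/2}}|\nabla v|^2\le60\pi\sigma^2$.

Now we follow Lebesgue. For $\delta\le r\le\frac12$, the maximum principle
for $v$ gives
\[
(\osc_{B_\delta}v)^2\le(\osc_{\pd B_r}v)^2\le
\Bigl(\frac12\int_{\pd B_r}|\nabla v|\Bigr)^2
\le\frac{\pi r}2\int_{\pd B_r}|\nabla v|^2.
\]
Dividing by $r$ and integrating, we get
$(\osc_{B_\delta}v)^2\log\frac1{2\delta}\le30\pi^2\sigma^2$. So we may take
$\log\frac1{2\delta}=120\pi^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{holder}]
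We begin with $v$. Suppose the closed disc of radius $d\le1$ about
$p=(x_0,y_0)$ lies in $U$. For $k\ge0$ put
\begin{gather*}
\sigma_k=2^{1-k}M,\qquad h_k=(\delta/2)^kd,\qquad\La_k=\la(p)+4\sigma_k,\\
E_k=\{\La_k(x-x_0)^2+(y-y_0)^2\le h_k^2\}.
\end{gather*}
Then $h_k\le\sigma_k$, $E_0\subset U$ and $\osc_{E_0}v\le\sigma_0$. As
$\La_{k+1}\ge\La_k/2$, the ellipse $E_{k+1}$ lies in the dilation of $E_k$
by $\delta$ about $p$. So Lemma \ref{decay} gives $\osc_{E_k}v\le\sigma_k$
for all $k$, by induction. As $\La_k\le12M$, the ellipse $E_k$ contains the
disc of radius $h_k/\sqrt{12M}$ about $p$. This is the required estimate for
$v$, with exponent $\gamma=\log2/\log(2/\delta)$.

Now consider $u$. Below, $(x,y)\in K$, the number $h>0$ is small, and $C$
denotes constants of the permitted kind. Fix $y$ and put
\[
g(x)=f(x,y+2h)-2f(x,y+h)+f(x,y)=\int_0^{2h}\min(s,2h-s)\,u_y(x,y+s)\,\d s.
\]
The first expression and the estimate for $v$ give $|g'|\le Ch^\gamma$ near
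$K$. In the second, substitute $u_y=-\pd_x[A(v,y)]$ and use the logarithmic
bound for $A$. This gives $\bigl|\int_x^{x+r}g\bigr|\le Ch^2\log(1/h)$ for
small $r>0$. Taking $r=h^{1-\gamma/2}$, we obtain
\[
|g(x)|\le Crh^\gamma+Cr^{-1}h^2\log(1/h)\le Ch^{1+\gamma/3}.
\]
Let $D_h=(f(x,y+h)-f(x,y))/h$. Then $D_{2h}-D_h=g/2h$, and $D_h\to u$ as
$h\to0$. Summing over $h/2,h/4,\ldots$ shows that
$|u-D_h|\le Ch^{\gamma/3}$. Since $|\nabla D_h|\le4M/h$, nearby points
$p,p'\in K$ satisfy
\[
|u(p)-u(p')|\le Ch^{\gamma/3}+4M|p-p'|/h.
\]
The choice $h=|p-p'|^{1/2}$ finishes the proof.
\end{proof}

\section{The Dirichlet problem}\label{s4}

We treat the disc and the strip together.

\begin{definition}\label{dsol}
In the \emph{disc case}, $S$ is the closed unit disc, a \emph{datum} is a
function $\phi\in C^3(\pd S)$, and the boundary condition is
$f|_{\pd S}=\phi$.

In the \emph{periodic case}, we fix $R,P>0$ and let $S=\R\times[-R,R]$. A
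\emph{datum} is a pair $\phi=(\phi^+,\phi^-)$ of $P$-periodic $C^3$
functions with the same mean $\mu$. The boundary condition is that
$f-\mu x$ is $P$-periodic in $x$, and $f(x,\pm R)=\int_0^x\phi^\pm$. We
regard periodic functions as functions on the compact cylinder $S/\Z$, and
integrate them over it.

In either case a \emph{solution} is a function $f\in C^0(S)\cap C^1(S^\circ)$
which is smooth and satisfies \eqref{f} at the points of $S^\circ$ where
$\la>0$.
\end{definition}

Every solution satisfies \eqref{A} on $S^\circ$ in the sense of
distributions. To see this, integrate by parts over $|y|>\ep$. The boundary
terms on $y=\pm\ep$ cancel as $\ep\to0$ because $u$ is continuous, and $A$
is locally integrable.

\begin{lemma}\label{compf}
Let $f,f'$ be solutions with the same $a$, with $f-f'$ periodic in the
periodic case. If $f\le f'$ on $\pd S$, then $f\le f'$ on $S$.
\end{lemma}

\begin{proof}
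For $\ep>0$ the function $\psi=(f-f'-\ep)_+$ is Lipschitz and vanishes near
$\pd S$. Testing \eqref{A} with it gives
\[
\int_{\{\psi>0\}}\bigl(A(v,y)-A(v',y)\bigr)(v-v')+(u-u')^2=0.
\]
As $A$ increases with $v$, we get $\psi_y=0$ almost everywhere, so $\psi=0$.
\end{proof}

\begin{theorem}\label{exist}
For each $a\in\R$ and each datum $\phi$ there is a unique solution $f$
satisfying the boundary condition. The functions $u,v$ depend continuously
on $(a,\phi)\in\R\times C^3$, uniformly on compact subsets of $S^\circ$. In
the disc case, the solution with datum $\phi+bx$ has
$|u|,|v-b|\le C\|\phi\|_{C^2}$, with $C$ universal. In the periodic case,
$\min\phi^\pm\le v\le\max\phi^\pm$. If $a\ne0$ then $f\in C^2(S)$.
\end{theorem}

\begin{proof}
Uniqueness follows from Lemma \ref{compf}.

\emph{The disc, with $a\ne0$.} By Taylor's theorem, $\phi$ lies between
\[
\phi(\theta_0)+\phi'(\theta_0)\sin(\theta-\theta_0)\pm
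C\|\phi\|_{C^2}\bigl(1-\cos(\theta-\theta_0)\bigr)
\]
for each $\theta_0$. These are restrictions of affine functions, so (T4)
gives a solution $f$ with datum $\phi+bx$. Since $L(f-bx)=0$, the same
affine functions bound $f-bx$ on $S$, and so bound its gradient on $\pd S$.
The maximum principle for \eqref{uv} extends this bound to $S$.

\emph{The strip, with $a\ne0$.} For a continuous function $\tilde v$ on
$S/\Z$ with values in $[\min\phi^\pm,\max\phi^\pm]$, solve
\[
\bigl(\la(\tilde v,y)^{-1}v_x\bigr)_x+v_{yy}=0,\qquad v(x,\pm R)=\phi^\pm(x).
\]
By (T3), the map $\tilde v\mapsto v$ sends this closed convex subset of
$C^0(S/\Z)$ into a compact subset of itself. It is continuous, by the
$W^{1,2}$ bound and uniqueness for the linear problem. Schauder's fixed
point theorem gives a solution $v$ of the first equation of \eqref{uv},
which is $C^1$ on $S$ and smooth inside.

Define $u$ by $\d u=v_y\,\d x-\la^{-1}v_x\,\d y$. The constant
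$u(x+P,y)-u(x,y)$ equals $\frac{\d}{\d y}\int_0^Pv\,\d x$, and so vanishes,
as $\phi^\pm$ have the same mean. Define $f$ by $\d f=v\,\d x+u\,\d y$, and
add an affine function of $y$ to make $f(0,\pm R)=0$. This is the required
solution.

We need a bound for $u$ that is uniform for bounded $(a,\phi)$. On
$|y|\ge R/2$ we have $\la\ge R$, so (T3) bounds $\nabla v$, and hence
$\nabla u$, on $|y|\ge3R/4$. The maximum principle for $L$ bounds $f-\mu x$.
The mean value theorem now bounds $u=f_y$ on $\pd S$, and the maximum
principle bounds it on $S$.

\emph{Passage to the limit.} Let $(a_n,\phi_n)\to(a,\phi)$ with $a_n\ne0$.
The solutions $f_n$ are uniformly Lipschitz on $S$. By Theorem \ref{holder},
a subsequence converges in $C^0_{\rm loc}(S)$ and in
$C^1_{\rm loc}(S^\circ)$, say to $f$. Near a point of $S^\circ$ where
$\la>0$, the coefficients $\la_n$ are uniformly positive and uniformly
H\"older. Repeated use of (T2) shows that the convergence there is smooth.
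Thus $f$ is a solution for $(a,\phi)$, which proves existence for $a=0$.

The solutions with $a=0$ inherit all the bounds above, so the same argument
applies when some $a_n$ vanish. By uniqueness the whole sequence converges,
and this is continuous dependence.
\end{proof}

\section{Constructing the fibrations}\label{s5}

We now let the datum vary. The families below include those of
\cite[Def.s 6.1 and 7.8]{J}.

\begin{definition}\label{dfam}
In the disc case, an \emph{admissible family} is one of the form
$\phi_{a,b}=\phi+bx$. In the periodic case, it is any family of data
$\phi_{a,b}$, continuous in $(a,b)\in\R^2$ in the $C^3$ norm, such that each
of the functions $b\mapsto\phi^+_{a,b}(x)$ and $b\mapsto\phi^-_{a,b}(x)$
increases strictly from $-\infty$ to $\infty$.

Write $f_{a,b},u_{a,b},v_{a,b}$ for the solutions given by Theorem
\ref{exist}, and $N_{a,b,c}$ for the sets \eqref{N}. Let
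$V=\{z:(\Re z_3,\Im z_1z_2)\in S^\circ\}$. In the periodic case, divide
$N_{a,b,c}$ and $V$ by the translation $z_3\mapsto z_3+P$.
\end{definition}

Disjointness of the $N_{a,b,c}$ amounts to strict monotonicity of $v_{a,b}$
in $b$. If $v,v'$ come from two solutions with the same $a$, put $w=v'-v$.
Then $A(v',y)-A(v,y)=\kappa w$, where
\[
\kappa=\int_0^1\la(v+sw,y)^{-1}\,\d s,\qquad 0<\kappa\le\frac1{2|y|},
\]
and $\kappa$ is smooth where $y^2+a^2>0$. By \eqref{A} and $u_x=v_y$ we have
\begin{equation}\label{w}
(\kappa w)_{xx}+w_{yy}=0
\end{equation}
in the sense of distributions. The next lemma is standard, and its proof is
that of \cite[Th.~10.7]{GT}.

\begin{lemma}\label{compv}
Let $a\ne0$, and let $v,v'\in C^1(T)$ be as above, where $T$ is a closed
disc, a closed rectangle or $S/\Z$. If $v'\le v$ on $\pd T$, then $v'\le v$
on $T$.
\end{lemma}

\begin{proof}
Test \eqref{w} with $w_+/(w_++\ep)$, and put $G=\log(1+w_+/\ep)$. The result
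is
\[
\int\kappa G_x^2+G_y^2=-\int\frac{w_+}{w_++\ep}\,\kappa_xG_x
\le\|\kappa_x\|_{L^2}\|G_x\|_{L^2}.
\]
As $G=0$ on $\pd T$, Poincar\'e's inequality bounds $\|G\|_{L^2}$
independently of $\ep$. Letting $\ep\to0$ forces $w_+=0$.
\end{proof}

\begin{theorem}\label{mono}
For any admissible family, any $a\in\R$ and any $b<b'$, we have
$v_{a,b}<v_{a,b'}$ on $S^\circ$.
\end{theorem}

\begin{proof}
Put $w=v_{a,b'}-v_{a,b}$.

\emph{Step 1: $w\ge0$, and $w>0$ wherever $y^2+a^2>0$.} For the first claim
we may assume $a\ne0$, by continuity. By Lemma \ref{compv} we need only
check it on $\pd S$, and in the periodic case it holds there by hypothesis.
In the disc case take $p=(x_0,y_0)\in\pd S$ with $x_0\ne0$, and put
\[
g=f_{a,b'}-f_{a,b}-(b'-b)(1-y_0y)/x_0.
\]
On $\pd S$ we have $x_0g=(b'-b)(x_0x+y_0y-1)\le0$, with equality at $p$.
Adding an affine function of $y$ to a solution gives a solution, so
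$x_0g\le0$ on $S$ by Lemma \ref{compf}. Differentiating at $p$ in the
outward direction $x_0\pd_x$ gives $w(p)\ge0$. The two remaining points of
$\pd S$ follow by continuity.

For any $a$, the boundary conditions show that $w$ has positive integral
along every horizontal chord of the disc, or horizontal circle of $S/\Z$. So
the second claim follows from \eqref{w} and (T1). From now on $a=0$, and we
write $v_b=v_{0,b}$.

\emph{Step 2: $w(x,0)$ does not vanish on any interval.} Suppose it vanishes
on $I=\{|x-x_0|\le\pi/2k\}$, where $I\times\{0\}\subset S^\circ$. Let
$\eta=\cos^2k(x-x_0)$ on $I$ and $\eta=0$ elsewhere. Then $\eta\in C^{1,1}$
and $\eta''\ge-2k^2\eta$. For small $|y|$ put $m(y)=\int\eta w\,\d x\ge0$.
By \eqref{w},
\[
m''=-\int\eta''\kappa w\,\d x\le k^2m/|y|.
\]
The middle term is integrable in $y$, since $\kappa w$ is a difference of
two values of $A$. Hence $m$ is $C^1$. It has a minimum $m(0)=0$, so
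$m'(0)=0$. Let $\nu=\max_{[0,\ep]}m'\ge0$. On $[0,\ep]$ we have
$m\le\nu y$, so $m''\le k^2\nu$, and therefore $\nu\le k^2\ep\nu$. For small
$\ep$ this forces $m=0$ on $[0,\ep]$, contrary to Step 1.

\emph{Step 3: if $w(x_0,0)=0$, then $x_0$ is a local maximum of
$v_b(\cdot,0)$ and a local minimum of $v_{b'}(\cdot,0)$.} By Steps 1 and 2
there is a closed rectangle $T\subset S^\circ$, with $(x_0,0)$ in its
interior, such that $w>0$ on $\pd T$. For small $|\tau|$ we then have
\[
v_b(x+\tau,y)<v_{b'}(x,y)\quad\text{on }\pd T.
\]
This persists for $v_{a,b}$ and $v_{a,b'}$ with $a\ne0$ small. The equations
are invariant under translation in $x$, so we may apply Lemma \ref{compv}
and let $a\to0$, to get $v_b(x+\tau,y)\le v_{b'}(x,y)$ on $T$. Evaluating at
$(x_0,0)$ and at $(x_0-\tau,0)$ proves the claim.

\emph{Step 4: conclusion.} Suppose $w(x_0,0)=0$. By Step 1, $v_s(x_0,0)$ is
the same for all $s\in[b,b']$. For $b<s<b'$, apply Step 3 to the pairs
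$(b,s)$ and $(s,b')$. It shows that $x_0$ is both a local minimum and a
local maximum of $v_s(\cdot,0)$, which is thus constant near $x_0$. So for
$b<s<s'<b'$ the functions $v_s(\cdot,0)$ and $v_{s'}(\cdot,0)$ agree near
$x_0$. This contradicts Step 2 for the pair $(s,s')$.
\end{proof}

We can now finish part (a) of the Main Theorem.

\begin{theorem}\label{fib}
For any admissible family, distinct $N_{a,b,c}$ are disjoint, and there is
an SL fibration $F:V\to\R^3$ with $F^{-1}(a,b,c)=N_{a,b,c}$.
\end{theorem}

\begin{proof}
A point $z\in V$ determines $a,x,y$. The function $b\mapsto v_{a,b}(x,y)$ is
continuous and strictly increasing. It maps onto $\R$ by the bounds in
Theorem \ref{exist}. (In the periodic case the data diverge uniformly in $x$
as $b\to\pm\infty$, by monotonicity and compactness.) So there are unique
$b,c$ with
\[
v_{a,b}(x,y)=\Re z_1z_2,\qquad c=\Im z_3-u_{a,b}(x,y),
\]
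that is, with $z\in N_{a,b,c}$. Set $F(z)=(a,b,c)$. If $b_1<b<b_2$, then the
inequalities $v_{a,b_1}(x,y)<\Re z_1z_2<v_{a,b_2}(x,y)$ persist near $z$.
Hence $b$, and then $c$, is continuous in $z$. No $N_{a,b,c}$ is empty, so
$F$ is onto.

By \S\ref{s2}, the fibres with $a\ne0$ are smooth SL 3-folds, closed in $V$.
Their volumes are locally bounded as $a\to0$, by \eqref{vol} and
\eqref{energy} with $v_0=0$, because $v^2/\la\le|v|/2$. So by (T5) they
converge along a sequence $a\to0$ to a locally integral current without
boundary. Off $Z$ the convergence is smooth, and a rectifiable 3-current
gives no mass to the 2-plane $Z$. The limit is therefore integration over
$N_{0,b,c}\setminus Z$. It is special Lagrangian, with support $N_{0,b,c}$.
\end{proof}

\section{Two fibrations with ribbon discriminants}\label{s6}

It remains to find the singular points in parts (b) and (c) of the Main
Theorem. First we recall the terms used in \cite[\S4.6]{J} to describe them.

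\begin{definition}
Let $a=0$, and let $x_0$ be an isolated zero of $v(\cdot,0)$. It has
\emph{increasing}, \emph{decreasing}, \emph{maximum} or \emph{minimum type}
according as the signs of $v(\cdot,0)$ to its left and right are $(-,+)$,
$(+,-)$, $(-,-)$ or $(+,+)$. If $(x_0,0)$ is an isolated zero of
$\bigl(u(x,y)-u(x,-y),\,v(x,y)+v(x,-y)\bigr)$, its \emph{multiplicity} is
the winding number of this map along a small anticlockwise circle about
$(x_0,0)$.
\end{definition}

In both examples the boundary values of $f$ are given by a function $q(x)$
which is odd, and has $q''<0$ on an interval $(0,l)$:
\[
\begin{array}{lll}
\text{disc:}&q=(b+3)x-4x^3,&l=1;\\[2pt]
\text{strip, with $P=2\pi$ and $t>0$:}&q=bx+t\sin x,&l=\pi.
\end{array}
\]
By uniqueness, $f=f_{a,b}$ is odd in $x$ and even in $y$. So $v$ is even and
$u$ is odd in each variable. On the strip $f-bx$ is odd and $2\pi$-periodic
in $x$, so also $f(\pi,y)=b\pi$ and $u(\pi,y)=0$.

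\begin{proposition}\label{signs}
In both examples, the following hold in $S^\circ$ for all $a,b$.
\begin{itemize}
\item[\rm(i)] $u>0$ on $Q=\{(x,y)\in S^\circ:0<x<l,\ y>0\}$.
\item[\rm(ii)] For $y\ge0$, $v(0,y)$ is strictly increasing, and on the
strip $v(\pi,y)$ is strictly decreasing.
\item[\rm(iii)] For $0\le x\le l$, $v(x,0)$ is strictly decreasing.
\end{itemize}
\end{proposition}

\begin{proof}
Suppose first that $a\ne0$. On $S\cap\{0\le x\le l\}$ we have
$L(f-q)=-q''\ge0$, and $f=q$ on the boundary. So $f\le q$ there, and hence
$u=(f-q)_y\ge0$ on the upper edge of $Q$. On the other edges $u=0$. Thus
$u\ge0$ on $Q$ by the maximum principle, and
$v_x(x,0)=-\la u_y(x,0)\le0$ for $0<x<l$. By continuity, for every $a$ we
have $u\ge0$ on $Q$, and $v(\cdot,0)$ is nonincreasing on $(0,l)$.

If $u\equiv0$ on $Q$ then $f=q$ there, which is impossible as $q''\ne0$. So
(i) follows from (T1). Hopf's lemma gives $v_y=u_x>0$ at $(0,y)$ for $y>0$,
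and the opposite sign at $(\pi,y)$. This proves (ii).

If (iii) fails, then $f(x,0)$ is affine on some interval
$I=\{|x-x_0|\le\pi/2k\}\subset(0,l)$. On a rectangle
$I\times[0,h]\subset S^\circ$ with $h\le3/k^2$, put
\[
g=f(x,y)-f(x,0),\qquad B=(y+k^2y^2)\cos k(x-x_0).
\]
For $y>0$ we have $Lg=0$, and $g>0$ by (i). Also, as $\la\ge2y$,
\[
LB=k^2(2\la-y-k^2y^2)\cos k(x-x_0)\ge0.
\]
For small $\ep>0$ we have $g\ge\ep B$ on the boundary of the rectangle, and
so inside it by (T1). Then $u(x_0,0)\ge\ep$, whereas $u$ is odd in $y$.
\end{proof}

\begin{theorem}\label{sing}
In both examples there are real numbers $\alpha_0<\alpha_1$ such that the
singular points of the fibres $N_{0,b,c}$ are exactly the following.
\begin{itemize}
\item[\rm(i)] For $b=\alpha_0$, one point over $x=0$, of maximum type and
multiplicity $2$.
\item[\rm(ii)] For $\alpha_0<b<\alpha_1$, two points of multiplicity $1$,
over $x=\pm s$ for some $s\in(0,l)$. The type is increasing at $-s$ and
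decreasing at $s$.
\item[\rm(iii)] For $b=\alpha_1$, on the strip only, one point over
$x=\pi$, of minimum type and multiplicity $2$.
\end{itemize}
Together these points make up $Z\cap V$. The fibration $F$ is not $C^1$.
\end{theorem}

\begin{proof}
Let $\beta(x)$ be the unique $b$ with $v_{0,b}(x,0)=0$. As $u(x,0)=0$, we
have
\begin{equation}\label{axis}
F(0,0,x+ic)=(0,\beta(x),c).
\end{equation}
By Theorem \ref{mono}, $v_{0,b}(x,0)$ has the sign of $b-\beta(x)$. The
function $\beta$ is continuous, even, bounded by Theorem \ref{exist}, and
$2\pi$-periodic on the strip. By Proposition \ref{signs}(iii) it increases
strictly between $0$ and $l$. Put $\alpha_0=\beta(0)$ and
$\alpha_1=\lim_{x\to l}\beta(x)$. The positions and types of the singular
points follow.

By symmetry, the multiplicity is the winding number of $(u,v)$. By
Proposition \ref{signs}(i), $u$ vanishes only on the lines $y=0$ and
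$x\in l\Z$, and changes sign across them. Go once anticlockwise round a
small circle about $(s,0)$, starting on the right. The signs of $u$ on the
two open semicircles are $+,-$, and the signs of $v$ at their initial points
are $-,+$. So the winding number is $1$. At $(-s,0)$ all signs are reversed,
with the same result.

In case (i) the signs of $u$ on the four open quarter circles are $+,-,+,-$.
The signs of $v$ at their initial points are $-,+,-,+$, by Proposition
\ref{signs}(ii),(iii). So the winding number is $2$. Case (iii) again
reverses all signs.

Finally, suppose $F=(a,b,c)$ is $C^1$. Choose $x$ with $\beta'(x)\ne0$. At
$(0,0,x)$ the forms $\d b,\d c$ vanish on $\C^2\times\{0\}$ by
$\U(1)$-invariance, and are independent by \eqref{axis}. So at all nearby
points their common kernel is a symplectic 4-plane. At a point with $a\ne0$
this kernel contains the tangent space of the fibre, an isotropic 3-plane.
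That is impossible.
\end{proof}

\begin{corollary}
Parts {\rm(b)} and {\rm(c)} of the Main Theorem hold. The functions
$\alpha_0(t),\alpha_1(t)$ are continuous, and tend to $0$ as $t\to0$.
\end{corollary}

\begin{proof}
Only the dependence on $t$ remains. By Theorem \ref{exist} the solutions
depend continuously on $t\in[0,1]$, so the proof of Theorem \ref{fib} shows
that $F^t(z)$ is continuous in $(t,z)$. For $t=0$ we have $f_{a,b}=bx$, and
so
\[
F^0(z)=\bigl(\tfrac12(|z_1|^2-|z_2|^2),\ \Re z_1z_2,\ \Im z_3\bigr).
\]
This is smooth, with discriminant $\{(0,0)\}\times\R$. By \eqref{axis},
$\alpha_0(t)$ and $\alpha_1(t)$ are the second components of $F^t(0,0,0)$
and $F^t(0,0,\pi)$.
\end{proof}

\subsection{Discussion}

Our fibrations are the same as Joyce's. His solutions have potentials which
are solutions in the sense of Definition \ref{dsol}, so Lemma \ref{compf}
identifies them with ours, up to a constant in $u$ in the periodic case.
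There he prescribes $v=\phi^\pm$ on $\pd S$. This holds for our solutions
even when $a=0$, by the bound for $\nabla v$ near $\pd S$ in the proof of
Theorem \ref{exist}. He also normalizes $u(0,0)=0$. This composes $F$ with
the homeomorphism $(a,b,c)\mapsto(a,b,c+u_{a,b}(0,0))$, which is the
identity for $F^t$.

Thus Example \ref{explicit} and Theorem \ref{fib} give all the fibration
theorems of \cite[\S\S5--7]{J}. Theorem \ref{sing} gives the description of
the singular points of the fibres in \cite[Prop.s 6.3 and 7.13]{J}. The
first of those propositions also discusses the two points $(\pm1,0)$ on the
boundary of the disc. No point of $V$ lies over them, and we make no claim
about them. Nor have we reproved the general theory of \cite{J2,J3}, such as
the classification of singularities for arbitrary boundary data, since the
construction does not need it.

\begin{thebibliography}{99}
\bibitem{Be} M.S.L. Beard, \emph{On $U(1)^{n-2}$-invariant special
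Lagrangian $n$-folds}, arXiv:2602.19847, 2026.
\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving
planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.
\bibitem{Br} R.L. Bryant, \emph{${\rm SO}(n)$-invariant special Lagrangian
submanifolds of $\C^{n+1}$ with fixed loci}, math.DG/0402201, 2004.
\bibitem{Di} E. DiBenedetto, \emph{Degenerate Parabolic Equations},
Springer, 1993.
\bibitem{GT} D. Gilbarg and N.S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, Classics in Mathematics, Springer,
2001.
\bibitem{HL} R. Harvey and H.B. Lawson, \emph{Calibrated geometries}, Acta
Math. 148 (1982), 47--157.
\bibitem{J} D.D. Joyce, \emph{Singularities of special Lagrangian fibrations
and the SYZ Conjecture}, Comm. Anal. Geom. 11 (2003), 859--907.
math.DG/0011179.
\bibitem{J1} D.D. Joyce, \emph{$\U(1)$-invariant special Lagrangian
$3$-folds. I. Nonsingular solutions}, Adv. Math. 192 (2005).
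math.DG/0111324.
\bibitem{J2} D.D. Joyce, \emph{$\U(1)$-invariant special Lagrangian
$3$-folds. II. Existence of singular solutions}, Adv. Math. 192 (2005).
math.DG/0111326.
\bibitem{J3} D.D. Joyce, \emph{$\U(1)$-invariant special Lagrangian
$3$-folds. III. Properties of singular solutions}, Adv. Math. 192 (2005).
math.DG/0204343.
\bibitem{Le} H. Lebesgue, \emph{Sur le probl\`eme de Dirichlet}, Rend. Circ.
Mat. Palermo 24 (1907), 371--402.
\bibitem{LR} P. Lindqvist and D. Ricciotti, \emph{Regularity for an
anisotropic equation in the plane}, arXiv:1801.08661, 2018.
\bibitem{Ri} D. Ricciotti, \emph{Regularity of the derivatives of
$p$-orthotropic functions in the plane for $1<p<2$}, arXiv:1802.04197, 2018.
\bibitem{Si} L. Simon, \emph{Lectures on Geometric Measure Theory}, Proc.
Centre Math. Anal. 3, Australian National University, 1983.
\bibitem{SYZ} A. Strominger, S.-T. Yau and E. Zaslow, \emph{Mirror symmetry
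is T-duality}, Nuclear Phys. B 479 (1996), 243--259.
\bibitem{Zy} A. Zygmund, \emph{Smooth functions}, Duke Math. J. 12 (1945),
47--76.
\end{thebibliography}
\end{document}
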